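\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\FSexp}{\operatorname{FSexp}}
\newcommand{\Ndim}{\operatorname{Ndim}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\mathrm{SL}}
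\newcommand{\VecG}[2]{\mathrm{Vec}_{#1}^{#2}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=2.2em,font=\upshape,label=(\alph*)}

\begin{document}

\title{Spherical fusion categories of maximal Frobenius--Schur exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the spherical fusion categories whose Frobenius--Schur exponent is prime to $6$ and as large as their global dimension allows. Such an exponent is at most the square of the geometric mean of the Galois conjugates of the global dimension. Equality holds exactly for Deligne products of a cyclic pointed category and twisted Haagerup--Izumi categories, with exponents that are maximal and pairwise coprime. No pseudounitarity is assumed, and the exponent need not be a prime power. In particular, two numerical invariants suffice to force the Haagerup--Izumi fusion rules. The proof develops a theory of blocks and exceptional characters for Drinfeld centers.
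\end{abstract}

\maketitle

\section{Introduction}

The exponent of a finite group divides its order. The two agree exactly when all Sylow subgroups are cyclic, and these groups were classified by H\"older, Burnside and Zassenhaus. For a spherical fusion category $\C$ over $\CC$, the corresponding invariants are the Frobenius--Schur exponent $\FSexp(\C)$ and the global dimension $\dim(\C)$. The latter is an algebraic integer, say of degree $d$ and norm $\Ndim(\C)$, and we measure its size by the geometric mean $\Ndim(\C)^{1/d}$ of its conjugates. This paper asks for the analogue of the classical classification.

Bounds on the exponent by powers of the dimension go back to Etingof \cite{Etingof} and Ng and Schauenburg \cite{NS1}. Czenky, Plavnik and Schopieray proved that $\FSexp(\C)\leq8\cdot3^{t-1}\Ndim(\C)^{2t/d}$ when $t$ primes divide $\Ndim(\C)$ \cite[Corollary 4.8]{CPS}. They asked, for modular categories, whether the dependence on $t$ can be removed \cite[Remark 4.2]{CPS}. They also found the extremal categories under two hypotheses. If $\C$ is pseudounitary and its exponent is a prime power equal to $\Ndim(\C)^2$, then $\C$ is cyclic pointed or Ising \cite[Corollary 4.7]{CPS}.

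We drop both hypotheses and use the geometric mean. The extremal categories then include a family usually regarded as exotic. For odd $n$, a \emph{Haagerup--Izumi category of order $n$} is a spherical fusion category with simple objects $g$ and $g\varrho$, for $g$ in the cyclic group $C_n$, and fusion rules
\[
g\otimes\varrho\cong g\varrho\cong\varrho\otimes g^{-1},\qquad \varrho\otimes\varrho\cong\one\oplus\bigoplus_{g\in C_n}g\varrho .
\]
The following is proved in Proposition \ref{prop:bound} and Theorem \ref{thm:main}. The case of equality is the main result.

\begin{theorem*}
Let $\C$ be a spherical fusion category with $\FSexp(\C)$ prime to $6$. Then $\FSexp(\C)\leq\Ndim(\C)^{2/d}$. Equality holds if and only if
\[
\C\simeq\VecG{C_m}{\omega}\boxtimes\Hc_1\boxtimes\cdots\boxtimes\Hc_r\qquad(r\geq0),
\]
where $\omega$ generates $H^3(C_m,\CC^\times)$, each $\Hc_i$ is a Haagerup--Izumi category of order $n_i$ and exponent $n_i^2(n_i^2+4)$, and the exponents of the factors are pairwise coprime. The associator of the invertible objects of $\Hc_i$ then generates $H^3(C_{n_i},\CC^\times)$.
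\end{theorem*}

The hypothesis does not mention fusion rules, rank or invertible objects. So the theorem gives a recognition principle (Corollary \ref{cor:recognition}).

\begin{corollary*}
Let $n$ be prime to $6$ and $\delta^2=1+n\delta$. Every spherical fusion category of global dimension $n(1+\delta^2)$ and exponent $n^2(n^2+4)$ is a Haagerup--Izumi category of order $n$.
\end{corollary*}

Haagerup--Izumi categories come from subfactor theory \cite{Izumi}. Evans and Gannon predicted twisted versions from their modular data \cite{EG}. Untwisted ones of every odd order were constructed in \cite{Huang,GSY}, and twisted ones in \cite{SWY}. We do not use these constructions. A recognition theorem for the unitary Haagerup categories, by way of their Drinfeld center, appears in \cite[Section 6]{Arhancet}.

The proof works first at one prime $p$. We show that the $p$-part of the modular representation of the center is integral away from $p$ and preserves $p$-blocks. In the extremal case this produces virtual objects with at most three constituents, to which the exceptional character method of Brauer and Suzuki applies. Comparing different primes then gives a unit equation whose solutions are the pairs $(n^2,n^2+4)$.

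Several ingredients have precedents. Our trace estimate refines the Galois orbit count of \cite{CPS} by Cassels' formula for mean squares \cite{Cassels}. Schopieray \cite{Sch} studies the Galois conjugates of the unit as twist-fixed vectors of the modular representation. Integrality of a subrepresentation at $2$ is used in \cite[Lemma 4.1]{MSY}, and a subcategory generated by conjugates of the unit is used in \cite{Li}.

The primes $2$ and $3$ are not treated. Several estimates below fail for $p=3$, so the theorem does not cover the twisted Haagerup categories of order $3$. For $p=2$ the list must grow, since it omits the Ising categories. We also do not classify the Haagerup--Izumi categories of a given order.

\section{Preliminaries and notation}

\subsection{The center and its modular representation}\label{sec:center}

Our general reference is \cite{EGNO}. Throughout, $\C$ is a spherical fusion category, $D:=\dim(\C)$ and $N:=\FSexp(\C)$. The center $\Zc$ is modular of dimension $D^2$, and its twist $\theta$ has order $N$ \cite{NS1}. The integers $N$ and $\Ndim(\C)$ have the same prime factors \cite[Theorem 3.9]{BNRW}. Divisibility always refers to algebraic integers. The dimension of a simple object of $\Zc$ divides $D$. We use M\"uger's results on centralizers \cite{Muger} freely.

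Let $A$ be the Grothendieck ring of $\Zc$. Give $A_\CC$ the Hermitian product for which the simple objects are orthonormal. A \emph{signed object} is an element $\pm X$ with $X$ simple. We view $x\in A_\CC$ as a function on simple objects, extending $X(Z):=S_{X,Z}/\dim(Z)$ linearly. This identifies $A_\CC$ with the algebra of all such functions, so $\theta\in A_\CC$. Moreover $x(\one)=\dim(x)$ and
\[
\ip{x}{\one}=\EE[x]:=D^{-2}\sum_Z\dim(Z)^2x(Z).
\]
Probabilistic language refers to this measure.

Put $\Gamma:=\SL(2,\ZZ/N)$, $\fs:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\ft:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By \cite{NS2}, the assignments $\fs\mapsto s:=S/D$ and $\ft\mapsto T:=\diag(\theta)$ define a unitary representation $\rho$ of $\Gamma$ on $A_\CC$, with entries in $\QQ(\zeta_N)$. Multiplication by $x$ is $s^{-1}\diag(x)s$. In particular, multiplication by $\theta$ is $M:=\rho\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, and $s=TMT$.

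Write $\Gamma=\prod_p\Gamma_p$, where $\Gamma_p=\SL(2,\ZZ/p^k)$ and $p^k$ exactly divides $N$. Subscripts $p$ and $p'$ denote the components in $\Gamma_p$ and in its complement, as in $s=s_ps_{p'}$. The matrix $s_p$ is symmetric, and $T_p,M_p$ generate $\rho(\Gamma_p)$. Let $\theta_p$ be the $p$-part of $\theta$. A function $f$ of $\theta_p$ multiplies by $s_p^{-1}\diag(f)s_p$, which lies in the span of $\rho(\Gamma_p)$.

Let $F:\Zc\to\C$ be the forgetful functor and $L\in\Zc$ the object induced from $\one$. By \cite[Theorem 2.13]{Ostrik}, the simple summands $Z$ of $L$ correspond bijectively to the irreducible representations $E$ of the Grothendieck ring of $\C$. Here $\ip{L}{Z}=\dim E$, $\theta_Z=1$, and $F(x)$ acts on $E$ by $x(Z)$. The formal codegree of $E$ is $D/\dim(Z)$, so it divides $D$. It follows that $F(\theta)=\one$, and so
\begin{equation}\label{eq:L}
\rho(\Gamma)L=L,\qquad\|L\|^2=\rank(\C),\qquad\ip{f(\theta)}{L}=\FPdim(f(\theta))=f(1).
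\end{equation}

\subsection{Galois action and number theory}\label{sec:galois}

For $l\in(\ZZ/N)^\times$ let $\sigma_l(\zeta_N)=\zeta_N^l$ and $G_l:=\rho(\diag(l^{-1},l))$. By \cite[Theorem II]{DLN},
\[
\sigma_l(s)=sG_l=G_l^{-1}s,\qquad G_lX=\pm\hs_l(X),\qquad\theta_{\hs_l(X)}=\theta_X^{l^2},
\]
where $\hs_l$ is the Galois permutation of the simple objects. Thus $\sigma_l$ acts on $\rho(\Gamma)$ through conjugation by $\diag(l,1)$, and $\rho(\Gamma_p)$ has entries in $\QQ(\zeta_{p^k})$. We regard $(\ZZ/p^k)^\times$ as a factor of $(\ZZ/N)^\times$.

Let $K$ be the field generated by the dimensions of objects of $\C$. Then $\Gal(K/\QQ)$ acts simply transitively on $\Omega:=\{\hs_l(\one)\}$. The objects in $\Omega$ are self-dual. By \eqref{eq:L} they occur once in $L$, and $G_l\one=\hs_l(\one)$.

For a prime $\fp$ of $\overline\QQ$ above $p$, let $v$ be its valuation, with $v(p)=1$.

\begin{lemma}\label{lem:different}
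Let $\chi$ be a homomorphism from the Grothendieck ring of a spherical fusion category $\D$ to $\CC$, and let $p\geq5$. Suppose the conductor of $\QQ(\chi)$ has $p$-part $p^j>1$, and let $e$ be the ramification index of $p$. Then $v(\dim\D)\geq1-1/e$ if $j=1$, and $v(\dim\D)>j-1/2$ if $j\geq2$.
\end{lemma}

\begin{proof}
The field $\QQ(\chi)$ is abelian. Let $f$ be the formal codegree of $\chi$. By orthogonality, $\sum_V\sigma(\chi(V))\chi(V^\ast)$ is $f$ for $\sigma=1$ and $0$ for other $\sigma\in\Gal(\QQ(\chi)/\QQ)$. Hence $af=\sum_V\Tr(a\chi(V))\chi(V^\ast)$ is integral for every $a$ in the inverse different. So the different divides $f$, which divides $\dim\D$. By the conductor-discriminant formula, the different has valuation $j-1/e-\sum_{i=1}^{j-1}p^{-i}$. For $j\geq2$ this exceeds $j-1/5-1/4$.
\end{proof}

Let $p$ be odd and $\zeta$ a primitive $p^k$th root of unity. Put $g:=\sum_{x\in\ZZ/p^k}\zeta^{-x^2}$ and $\epsilon(l):=(\frac lp)^k$. Then $g^2=\epsilon(-1)p^k$ and $\sigma_l(g)=\epsilon(l)g$, and $g=p^{k/2}$ for even $k$. The Weil representation $W_\zeta$ of $\Gamma_p$ has a basis $e_x$, $x\in\ZZ/p^k$, with
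\[
\ft e_x=\zeta^{x^2}e_x,\qquad\fs e_x=g^{-1}\sum_y\zeta^{2xy}e_y,\qquad\diag(l^{-1},l)e_x=\epsilon(l)e_{lx}.
\]
Let $H_0:=p^{k-1}\ZZ/p^k$ and $H:=p^{\lfloor k/2\rfloor}\ZZ/p^k$. If $k\geq2$, call a vector \emph{old} when it is $H_0$-periodic and supported on $p\ZZ/p^k$. If $k=1$, only $0$ is old. Let $W_\zeta^\pm$ be the even and odd vectors orthogonal to all old vectors. These representations are irreducible. They depend only on the sign and on the class of $\zeta$ under $\zeta\mapsto\zeta^{l^2}$, and the four of them are distinct \cite{NW}. For $k\geq2$ each has dimension $(p^k-p^{k-2})/2$.

\begin{lemma}\label{lem:weil}
Let $\pi$ be an irreducible representation of $\Gamma_p$ in which $\ft$ has the eigenvalue $\zeta$. Suppose $\pi$ has a nonzero vector fixed by $\ft$ and by $\diag(l^{-1},l)$ for all $l\equiv1\pmod{p^{\lfloor k/2\rfloor}}$ if $k\geq2$, or for all squares $l$ if $k=1$. Then $\pi\cong W_\zeta^\pm$ if $k\geq2$. If $k=1$, then $\pi$ is $W_\zeta^+$ or the Steinberg representation.
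\end{lemma}

\begin{proof}
For $k=1$, decompose the principal series of the trivial and quadratic characters. Let $k\geq2$ and $j:=\lfloor k/2\rfloor$. Then $\pi$ occurs in the permutation representation on primitive vectors of $(\ZZ/p^k)^2$ modulo $1+p^j\ZZ$. The complement of the part factoring through $\SL(2,\ZZ/p^{k-1})$ has dimension $\varphi(p^j)(p^k-p^{k-2})$. In $W_\zeta^+\oplus W_\zeta^-$, the vectors supported on $p^{k-j}\ZZ/p^k$ are fixed by the given subgroup, and they span a space of dimension $\varphi(p^j)$. By Frobenius reciprocity, the four Weil constituents exhaust that complement.
\end{proof}

The next lemma will be used to compare different primes. Let $\Sigma$ be a finite set of primes $\geq5$, and let $Q=\prod_{p\in\Sigma}Q_p$ with each $Q_p$ a nontrivial cyclic $p$-group. Call a real measure $\mu$ on $Q$ \emph{integral} if it is invariant under automorphisms and
\[
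\int\prod_{p\in J}(\chi_p+\overline{\chi_p})\,d\mu\in\ZZ
\]
for all $J\subset\Sigma$ and all characters $\chi_p$ of $Q_p$. For $I\subset\Sigma$ let $h_I$ be the uniform probability measure on the subgroup $\prod_{p\in I}Q_p$. Identify subsets of $\Sigma$ with vectors in $\mathbb{F}_2^\Sigma$. For an affine subspace $\fA$, let $h_\fA$ be the average of the $h_I$ with $I\in\fA$.

\begin{lemma}\label{lem:measure}
Let $\mu$ be an integral probability measure whose marginal on each $Q_p$ is constant on $Q_p\setminus\{0\}$. Then $\mu=h_\fA$ for an affine subspace $\fA$.
\end{lemma}

\begin{proof}
\emph{Step 1: one prime.} Let $|Q_p|=p^e$, and let $h^{(i)}$ be uniform on $p^iQ_p$. Any integral probability measure on $Q_p$ is $\sum_{i=0}^ea_ih^{(i)}$. Its integrals of $\chi+\overline\chi$ are the numbers $2(a_i+\dots+a_e)$, which lie in $\{-1,0,1,2\}$. So $2a_i$ is an integer at most $3$. Positivity gives $\sum_{j\leq i}p^ja_j\geq0$. As $p\geq5$, all $a_i$ lie in $\{0,\frac12,1\}$.

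\emph{Step 2: if $h_\fB\leq c\,h_\fA$ with $c\leq5/2$, then $\fB\subset\fA$ and $|\fA|\leq2|\fB|$. If $c\leq5/4$, then $\fB=\fA$.} We induct on $|\Sigma|$. Suppose $q$ lies in a member of $\fB$. Let $w,w'$ be the proportions of members of $\fA,\fB$ containing $q$. The marginals on $Q_q$ show that $w>0$ and $(w,w')\neq(1,\frac12)$. So $w'$ is $w$ or $2w$. Fix a nonzero $q$-coordinate and apply induction with the constant $cw/w'$, which must be at least $1$. This gives the claims on cardinalities, and shows that the members of $\fB$ containing $q$ lie in $\fA$.

It remains to consider $\emptyset\in\fB$. If $|\fB|\geq4$, then $\emptyset$ is an affine combination of other members. If $|\fB|\leq2$, then $h_\fB(0)>1/2$, whereas $\emptyset\notin\fA$ would give $h_\fA(0)\leq1/5$. So $\emptyset\in\fA$ in both cases. Finally, if $\fB=\{\emptyset\}$ then $h_\fA(0)\geq1/c$. But $h_\fA(0)\leq3/5$ if $|\fA|=2$, and $h_\fA(0)\leq9/25$ if $|\fA|\geq4$.

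\emph{Step 3.} We prove the lemma by induction on $|\Sigma|$. By Step 1, the marginal at $p$ is $w_ph^{(0)}+(1-w_p)h^{(e)}$ with $w_p\in\{0,\frac12,1\}$. Discard the primes with $w_p=0$.

Suppose all $w_p=1$ and $\mu$ is not uniform. Take a nontrivial character $\chi=\prod\chi_p$ of least order with nonzero integral $\kappa$. By induction all $\chi_p$ are nontrivial, and $t:=|\Sigma|\geq2$. We have $|\kappa|\geq2^{-t}$. The image of $\mu$ under $\chi$ has density $1+\kappa\prod_pR_p$, where $R_p$ is the sum of the conjugates of $\chi_p$. Each $R_p$ takes a value $\geq p-1$ and a value $\leq-1$. So the density is somewhere at most $1-2^{-t}6^{t-1}<0$, which is absurd.

Otherwise take $p$ with $w_p=\frac12$ and write $2\mu=\sum_i\mu_i\otimes h^{(i)}$. The $\mu_i$ are integral, of total masses $1,0,\dots,0,1$. By induction $\sum\mu_i=2h_\fA$ for some $\fA$. Positivity gives $0\leq\mu_0\leq c\,h_\fA$ with $c=2p/(p-1)$. Since $c<q/2$ for every other $q\in\Sigma$, Step 1 shows that $\mu_0$ satisfies the hypothesis of the lemma. So $\mu_0=h_\fB$, and by Step 2 $\fB$ has index at most $2$ in $\fA$.

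Let $0<i<e$ be least with $\mu_i\neq0$, if there is one. Then $\mu':=\mu_0+p^i\mu_i$ is an integral probability measure whose integrals are congruent modulo $p$ to those of $\mu_0$. By Step 1 it has the same one-prime marginals, so $\mu'=h_{\fB'}$ by induction. For nontrivial $\chi_q$, the integrals of $\prod_{q\in J}(\chi_q+\overline{\chi_q}-1)$ against $h_\fB$ and $h_{\fB'}$ lie in $\{0,\pm1\}$. They are congruent, hence equal, so $\mu_i=0$. Thus $2\mu=h_\fB\otimes h^{(0)}+(2h_\fA-h_\fB)\otimes h^{(e)}$, which has the required form.
\end{proof}

\subsection{Examples}

Call $\C$ \emph{extremal} if $D^2/N$ is an algebraic unit.

\begin{example}\label{ex:vec}
One has $\FSexp(\VecG{G}{\omega})\leq|G|^2$, with equality exactly when $G$ is cyclic and $\omega$ generates $H^3(G,\CC^\times)$ \cite[Example 2.3]{CPS}.
\end{example}

\begin{example}\label{ex:HI}
In a Haagerup--Izumi category of order $n$, the number $\delta:=\dim(\varrho)$ is a unit with $\delta^2=1+n\delta$. So $D=n(1+\delta^2)$ and $D^2=n^2(n^2+4)\delta^2$. The category is therefore extremal exactly when its exponent is $n^2(n^2+4)$. The case $n=1$ gives the Fibonacci categories, of exponent $5$.
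\end{example}

\section{One prime at a time}

\subsection{Blocks}

For a prime $\fp$ of $\overline\QQ$, let $A_\fp$ consist of the elements of $A\otimes\overline\QQ$ with $\fp$-integral coefficients. Simple objects $Y,Z$ lie in the same \emph{$\fp$-block} if $x(Y)\equiv x(Z)\pmod\fp$ for all $x\in A$. The ring $A_\fp$ is a product of local rings, one for each block. An element is invertible on a block exactly when one of its values there is a $\fp$-unit. The block of $\one$ is \emph{principal}.

\begin{lemma}\label{lem:away}
The matrices in $\rho(\Gamma_p)$ are integral at every prime $\fl\nmid p$.
\end{lemma}

\begin{proof}
Let $\fl$ lie above $\ell$. For simple $X$, let $E$ be the automorphism of $X^{\otimes\ell}$ that twists one factor and braids it past the others. Then $E^\ell$ is the twist of $X^{\otimes\ell}$. Define a linear map on $A_\CC$ by
\[
\psi(X):=\sum_U\Tr\big(E\mid\Hom(U,X^{\otimes\ell})\big)\,U .
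\]
The eigenvalues of $E$ on this space are $\ell$th roots of $\theta_U$. Hence $\Psi:=T_{\ell'}^{-1/\ell}\psi$ preserves $A_\fl$, and $\Psi(X)\equiv X^\ell\pmod\fl$. Here $1/\ell$ is an inverse modulo the $\ell'$-part of $N$. So $\Psi$ reduces to the linear extension of the Frobenius map of $A/\ell A$, and its high powers kill the nilpotent elements of $A_\fl/\fl A_\fl$.

The closure of $E$ is an unknot with framing $\ell$. Together with its axis it forms the $(2,2\ell)$ torus link. Coloring the axis by $Z$ gives
\[
\dim(Z)\,\psi(X)(Z)=\theta_Z^{-\ell}\sum_YN_{X,Z}^Y\dim(Y)\theta_Y^\ell ,
\]
which is a form of the generalized indicator formula of \cite{NS2}. Equivalently, $s\psi(x)=T^{-\ell}(x^\ast\cdot T^\ell s\one)$. For $a$ divisible by the $\ell$-part of $N$, a computation in $\Gamma$ now gives
\[
\psi(\theta^a)=M^{-\ell}T^aM^\ell\one=T_{\ell'}^{1/\ell}M^{a\ell^2}T_{\ell'}^{-1/\ell}\one .
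\]
So $\Psi(\theta^a)=\theta^{a\ell^2}$, and $\Psi$ has finite order on the functions of $\theta_{\ell'}$.

Let $e$ be an idempotent function of $\theta_{\ell'}$. If $e\notin A_\fl$, choose $c\in\fl$ such that $ce$ lies in $A_\fl$ and has nonzero reduction. That reduction has square zero and is fixed by arbitrarily high powers of $\Psi$, a contradiction. So $e\in A_\fl$. Therefore $\theta_p\in A_\fl$, and both $M_p$ and $T_p$ are $\fl$-integral.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\fp$ lie above $p$, and let $B$ be a $\fp$-block.
\begin{enumerate}
\item The span of $B$ is stable under $\Gamma_p$.
\item Let $f$ be a function of $\theta_p$ and $X\in B$. If $f$ agrees on $B$ with an element of $A_\fp$, then $fX\in A_\fp$. If $f$ vanishes on $B$, then $fX=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in A_\fp$, the matrix
\begin{equation}\label{eq:conj}
s_p^{-1}\diag(x)s_p=s_{p'}\big(s^{-1}\diag(x)s\big)s_{p'}^{-1}
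\end{equation}
is $\fp$-integral by Lemma \ref{lem:away}. Take $x$ to be the idempotent of $B$. The left side has entries in $\QQ(\zeta_{p^k})$, which has only one prime above $p$, and it is integral away from $p$. So it is integral. All its Galois conjugates are orthogonal projections, so its diagonal entries are $0$ or $1$, and it is diagonal. It therefore commutes with $T_p$. Hence $\diag(x)$ commutes with $s_pT_ps_p^{-1}=M_p$ as well as with $T_p$. This proves (a).

For (b), write $fX=s_p^{-1}\diag(f)s_pX$. By (a), $s_pX$ is supported on $B$. Now use \eqref{eq:conj}.
\end{proof}

\subsection{The bound}

Fix $p\geq5$ with $p^k$ exactly dividing $N$, $k\geq1$. Call a simple object $X$ \emph{top} if $\theta_p(X)$ has order $p^k$. Fix a value $\zeta$ of $\theta_p$ of this order. Let $P$ be the projection onto the span of the objects with $\theta_p=\zeta$, and put $R:=\sum_X\dim(X)X=Ds\one$.

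If $x^2\equiv x'^2\pmod{p^k}$, then $x\equiv\pm x'\pmod{p^{\lceil k/2\rceil}}$. So for $y\in H$ we may define a function $c_y$ of $\theta_p$ by
\[
c_y=\zeta^{2xy}+\zeta^{-2xy}\quad\text{where }\theta_p=\zeta^{x^2},
\]
and $c_y=0$ where $\theta_p$ is not of this form. On $W_\zeta$ it acts by $e_x\mapsto e_{x+y}+e_{x-y}$.

\begin{proposition}\label{prop:bound}
For every $\fp$ above $p$ we have $v(D)\geq k/2$. If equality holds for all $\fp$ above $p$, then:
\begin{enumerate}
\item in the $\Gamma$-module generated by $\one$, every irreducible $\Gamma_p$-constituent in which $\ft$ has the eigenvalue $\zeta$ is $W_\zeta^+$ or $W_\zeta^-$;
\item every value of $\theta_p$ has the form $\zeta^{x^2}$;
\item $c_y\in A$ for all $y\in H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $v(D)\leq k/2$. Lemma \ref{lem:different} for the dimension character shows that $\one$ is fixed by the subgroup in Lemma \ref{lem:weil}. For $k\geq2$ it also shows that $v(K^\times)\subset\varphi(p^{\lfloor k/2\rfloor})^{-1}\ZZ$. Note that this group contains $k/2$.

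Let $V$ be the image under $P$ of the $\Gamma$-module generated by $\one$. It contains $PR\neq0$. The integral matrix $PS$ acts on $V$ as $D\cdot Ps_p\cdot s_{p'}$, and the last two factors commute. On the $\zeta$-eigenline of $W_\zeta^\pm$, $Ps_p$ acts by $(\zeta^2\pm\zeta^{-2})/g$. On that of the Steinberg representation it acts by $p^{-1}\sum_{a\neq0}\zeta^{-a-1/a}$, of valuation $-1$. So an eigenvalue $\lambda$ of $PS$ on $V$ has valuation
\[
v(D)-k/2,\qquad v(D)-k/2+1/\varphi(p^k),\qquad\text{or}\qquad v(D)-1,
\]
respectively. The second case needs $k\geq2$ and the third needs $k=1$. Since $v(\lambda)\geq0$, the third case is impossible, and in the other two $v(D)=k/2$. This proves the inequality and (a).

Choose an eigenvector $u\in V\cap A_\fp$ whose coefficient at some $X$ is $1$. Then $\dim(X)u(X)=\lambda$. As $\dim(X)\in K$, it follows that $\dim(X)$ is a $\fp$-unit. Hence $PR\not\equiv0\pmod\fp$.

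Take $l=-1\in(\ZZ/p^k)^\times$. Then $\sigma_l$ acts trivially modulo $\fp$, and $D/g$ is a $\fp$-unit. So
\[
R\equiv\sigma_l(R)=(\sigma_l(D)/D)\,G_lR\equiv\epsilon(-1)G_lR\pmod\fp .
\]
The operator $\epsilon(-1)G_l$ is $\pm1$ on $W_\zeta^\pm$. Hence $W_\zeta^+$ occurs, and we may choose $u$ in its isotypic component. Then $\lambda$ is a $\fp$-unit. So $u$ is invertible on the block $B$ of $X$, and $X$ is invertible on the principal block.

Let $f$ be the indicator function of the values of $\theta_p$ not of the form $\zeta^{x^2}$. Then $fu=0$, so $f$ vanishes on $B$, and $fX=0$ by Lemma \ref{lem:block}. So $f$ vanishes on the principal block, and $f=f\one=0$. This proves (b).

Take a generator $y$ of $H$ such that $1\pm y$ are units. Then $c_yu=\pm G_{1+y}u\pm G_{1-y}u$ lies in $A_\fp$. So $c_y$ agrees on $B$ with an element of $A_\fp$, and $c_yX\in A_\fp$ by Lemma \ref{lem:block}. Repeating this on the principal block gives $c_y\in A_\fp$. Lemma \ref{lem:away} gives integrality away from $p$. The coefficients of $c_y$ are rational because $c_y(\hs(Z))=\sigma(c_y(Z))$. So $c_y\in A$, and every other $c_{y'}$ is an integer polynomial in $c_y$.
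\end{proof}

If $N$ is prime to $6$, then $N$ divides $D^2$ by Proposition \ref{prop:bound}. Taking norms gives $N\leq\Ndim(\C)^{2/d}$, with equality exactly when $\C$ is extremal.

\subsection{Exceptional objects}

From here until the end of Section \ref{sec:factors}, \emph{$\C$ is extremal and $N$ is prime to $6$}. The elements $c_y$ are self-dual and satisfy $c_yc_{y'}=c_{y+y'}+c_{y-y'}$. Put $t_y:=\EE[c_y]$. For $y\neq0$ this is an integer strictly between $-2$ and $2$, and $\|c_y\|^2=2+t_{2y}$.

\begin{lemma}\label{lem:two}
Let $0\neq y\in H$. Then $t_y=t_{2y}\in\{0,1\}$, and $c_y$ is not of the form $\pm U\pm U'$ with distinct $U,U'\in\Omega$.
\end{lemma}

\begin{proof}
Suppose $c_y=U\pm U'$, with $U\in\Omega$ and $U'\neq U$ simple. By \eqref{eq:L} we have $\ip{c_y}{L}=2$, so the sign is positive. As $\FPdim(c_y)=2$, both objects are invertible. Both are self-dual, so one has order $2$. This is impossible because $N$ is odd.

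If $c_y=\pm U\pm U'$ with $U,U'\in\Omega$, then pairing with $L$ makes both signs positive. This proves the last claim. The case $U=\one$ shows that $(t_y,t_{2y})\neq(1,0)$. If $t_{2y}=-1$, then $c_y$ is a signed object of dimension $2$, which does not divide $D$. Since doubling permutes $H\setminus\{0\}$, the first claim follows.
\end{proof}

\begin{lemma}\label{lem:top}
The vector $x_p:=gPs_p\one$ is a sum of $\mu$ orthogonal signed objects, where $\mu\in\{1,2\}$. For $0\neq z\in H_0$ and $l\in(\ZZ/p^k)^\times$,
\begin{equation}\label{eq:conjunit}
\ip{c_z-2}{G_l\one}=-\mu\,\epsilon(l).
\end{equation}
\end{lemma}

\begin{proof}
The vector $\beta:=gs_p\one=(g/D)s_{p'}^{-1}R$ has coordinates in $\ZZ[\zeta]$ by Lemma \ref{lem:away}. It satisfies $\|\beta\|^2=p^k$ and
\begin{equation}\label{eq:beta}
\sigma_l(\beta)=\epsilon(l)G_l^{-1}\beta=\epsilon(l)\,gs_pG_l\one .
\end{equation}
Let $\beta_1,\dots,\beta_\mu$ be the nonzero coordinates of $P\beta$, so $\mu\geq1$. Up to sign, the nonzero coordinates at $\theta_p=\zeta^{l^2}$ are the $\sigma_l(\beta_i)$. Complex conjugation permutes the $\beta_i$ up to sign. Since $\beta$ also has a nonzero coordinate at $\theta_p=1$, we get $\sum_i\Tr|\beta_i|^2<2p^k$, with traces from $\QQ(\zeta)$ to $\QQ$.

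For integers $a_\xi$ indexed by the $p^k$th roots of unity,
\[
\Tr\Big|\sum a_\xi\xi\Big|^2=p^{k-1}\sum_{\{\xi,\xi'\}:\ \xi^p=\xi'^p}(a_\xi-a_{\xi'})^2 .
\]
Consider the contribution to the last sum of one coset of the $p$th roots of unity on which $a_\xi$ is not constant. It is at least $2p$ unless $a_\xi$ takes two consecutive values, say $i<p/2$ and $p-i$ times. In that case it is $i(p-i)$. The total over all cosets and all the coordinates is less than $2p$. So either one coset contributes, with $i\leq2$ or $(p,i)=(7,3)$, or two cosets contribute, each with $i=1$. Taking complex conjugation into account, and ignoring overall signs, there are three cases:
\begin{enumerate}[label=(\roman*)]
\item $\mu\leq2$ and all $\beta_i=1$;
\item $\mu=1$ and $\beta_1=\xi+\xi^{-1}$, or $\mu=1$, $p=7$ and $\beta_1=1+\xi+\xi^{-1}$, with $\xi$ of order $p$;
\item $\mu=1$ and $\beta_1=\xi\pm\xi^{-1}$ with $\xi$ of order $>p$, or $\mu=2$ and $(\beta_1,\beta_2)=(\xi,\xi^{-1})$ with $\xi\neq1$.
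\end{enumerate}

Put $\eta:=\zeta^{2z}$, which can be any root of unity of order $p$. Write $\sum_i\beta_i\sigma_l(\overline{\beta_i})=\sum_\xi b_\xi\xi$ with $b_\xi\in\ZZ$. The function $c_z-2$ is supported on top objects, so \eqref{eq:beta} gives
\begin{equation}\label{eq:pairing}
\begin{aligned}
\ip{c_z-2}{G_l\one}&=\frac{\epsilon(l)}{2p^k}\Tr\Big((\eta+\eta^{-1}-2)\sum_\xi b_\xi\xi\Big)\\
&=\frac{\epsilon(l)}2\,(b_\eta+b_{\eta^{-1}}-2b_1).
\end{aligned}
\end{equation}
For $l=1$ this is $t_z-2$. In the first case of (ii), $\eta=\xi^2$ gives $t_z=1$ and $t_{2z}=0$. In the second, $\eta=\xi^3$ gives $t_z=-1$. Both contradict Lemma \ref{lem:two}.

In case (iii) all $t_z$ vanish, so $\|c_z\|^2=2$. If $\xi$ has order $p^j>p$, put $a:=p^{j-1}$; otherwise put $a:=2$. Take $\eta=\xi^a$. Then \eqref{eq:pairing} equals $\pm1$ for $l=1\pm a$, and it differs from $-2$ for $l=(1+a)/(1-a)$. So $G_{1+a}\one$ and $G_{1-a}\one$ are distinct constituents of $c_z$. This again contradicts Lemma \ref{lem:two}. Hence (i) holds, and \eqref{eq:pairing} becomes \eqref{eq:conjunit}.
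\end{proof}

Call $p$ \emph{cyclic} if $\mu=2$ and \emph{dihedral} if $\mu=1$.

\begin{proposition}\label{prop:local}
Let $l$ range over $(\ZZ/p^k)^\times$ and $y$ over $(H\setminus\{0\})/\pm$.
\begin{enumerate}
\item The $\Gamma_p$-module generated by $x_p$ is $W_\zeta^+$, and $x_p(X)=\zeta^2+\zeta^{-2}$ for every constituent $X$ of $x_p$.
\item If $p$ is cyclic, then $k$ is even, $G_l\one=\one$ and $t_y=0$. The constituents of $x_p$ have dimensions $\pm\dim(x_p)/2$.
\item If $p$ is dihedral, then $c_y=\one+b_p+a_y$, where $\one$, $b_p$ and the $a_y$ are orthogonal signed objects. We have $G_l\one\in\{\one,\pm b_p\}$, and $b_p\in\Omega$ if $k$ is odd. Every object of a principal $\fp$-block with $\theta_p=1$ is one of $\one,\pm b_p,\pm a_y$.
\item The joint distribution of the $\theta_q$, $q\mid N$, is unchanged when $\theta_p$ is replaced by $\theta_p^{l^2}$.
\end{enumerate}
\end{proposition}

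\begin{proof}
(a) By \eqref{eq:beta}, $\epsilon(-1)G_{-1}$ fixes $x_p$. By Proposition \ref{prop:bound}(a), $x_p$ therefore generates a copy $W$ of $W_\zeta^+$. We identify $x_p$ with $e_1+e_{-1}$. As $s_{p'}x_p=(g/D)PR$, we get $PSx_p=(\zeta^2+\zeta^{-2})PR$, which gives the value $x_p(X)$.

By \eqref{eq:beta} again, the top part of $s_p\one$ is $g^{-1}\sum_{p\nmid x}e_x$. This has two consequences. First, each top value of $\theta_p$ has probability $\mu/p^k$. So for $y\notin H_0$ the top objects contribute $0$ to $t_y$, and $t_{y+z}=t_y$ for $z\in H_0$. Second, for $y,y'\in H$ with $y-y'\in H_0$,
\begin{equation}\label{eq:diff}
c_y-c_{y'}=e_y+e_{-y}-e_{y'}-e_{-y'}\in W .
\end{equation}

(b) By \eqref{eq:conjunit}, $t_z=0$ for $0\neq z\in H_0$. So $\|c_z\|^2=2$, and no coefficient of $c_z$ is $\pm2$. Then \eqref{eq:conjunit} forces $G_l\one=\one$ and $\epsilon=1$. The objects that are not top have total probability $1/p$. So for $y\notin H_0$ we get $|t_y|\leq2/p$, and $t_y=0$.

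Let $B$ be a principal $\fp$-block. Let $V$ be the $\zeta$-eigenspace of the $W_\zeta^+$-isotypic part of its span. The matrix $DPs_p$ acts on $V$ by a $\fp$-unit. But the rows of $Ds_p=Ss_{p'}^{-1}$ indexed by $B$ are proportional modulo $\fp$. So $\dim V=1$. Both $x_p$ and the restriction of $PR$ to $B$ lie in $V$, which gives the last claim.

(c) Put $u:=s_{p'}^{-1}x_p\in A_\fp$. Then $\dim(Z)u(Z)=D\ip{s_px_p}{Z}$, and $u(\one)=D/g$ is a $\fp$-unit. So every $Z$ in the principal block has a nonzero projection $Z_W$ to $W$. This projection is an eigenvector of $\ft$. It is not $H_0$-periodic, since a periodic eigenvector of $\ft$ is old.

Let $\Pi$ be multiplication by the indicator function of the top objects. It is an orthogonal projection, and $p\Pi=p-1-\sum_{z\in(H_0\setminus\{0\})/\pm}c_z$ is an integer matrix. On $W_\zeta$, the operator $1-\Pi$ averages over $H_0$. Hence $\Pi Z\neq0$. If moreover $\theta_p(Z)=1$, then $Z_W$ is supported on $H$, and \eqref{eq:diff} shows that $Z$ is a constituent of some $c_y$ with $y\in H$.

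We have $t_z=1$ for $0\neq z\in H_0$. Suppose $t_y=0$ for some $y\notin H_0$. Then the $p$ vectors $c_{y+z}$, $z\in H_0$, have squared norm $2$ and mutual products $1$. Such a family of integer vectors has a common signed constituent, unless it consists of three vectors $f_1+f_2$, $f_2+f_3$, $f_3+f_1$. So $c_{y+z}=w+w_z$ with orthogonal signed objects $w,w_z$. By Lemma \ref{lem:block}(a), $\pm w$ lies in the principal block. Hence $p\|\Pi w\|^2$ is a positive integer.

Put $w':=\sum_zw_z$. The function $\sum_zc_{y+z}=pw+w'$ vanishes on top objects, so $\Pi w'=-p\Pi w$. Thus $\|\Pi w'\|^2\geq p=\|w'\|^2$, and $\Pi w'=w'$. Then $p\|\Pi w\|^2=-\ip{w'}{w}=0$, a contradiction.

So $t_y=1$ for all $y\neq0$. The vectors $c_y-\one$ are orthogonal to $\one$, with squared norm $2$ and mutual products $1$. There are at least two of them. They have dimension $1$, so the triangular configuration would give $\dim(f_i)=1/2$. Hence $c_y=\one+b_p+a_y$ as stated. If $G_l\one\neq\one$, then \eqref{eq:conjunit} gives $b_p=-\epsilon(l)G_l\one$. If $\epsilon(l)=-1$, it also shows that $G_l\one\neq\one$. This proves (c).

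(d) With $U:=G_l\one$, we must show that $\ip{fU}{U}=\ip{f}{\one}$ for every function $f$ of $\theta$. This is clear if $U=\one$ or if $f$ depends only on $\theta_{p'}$. So let $U=\pm b_p$, and let $f$ vanish where $\theta_p=1$. Conjugation by $G_l$ permutes the operators $c_y$, so $\ip{c_yU}{U}=1$. Hence $\ip{c_y(\one+b_p)}{\one+b_p}=4$. As $c_y\leq2$, the function $\one+b_p$ is supported where all $c_y=2$, that is, where $\theta_p=1$. So $f$ and $\overline f$ kill $\one+b_p$, and the claim follows.
\end{proof}

\section{Maximal Frobenius--Schur exponent}

\begin{theorem}\label{thm:main}
Let $\C$ be a spherical fusion category with $\FSexp(\C)$ prime to $6$. Then $\FSexp(\C)=\Ndim(\C)^{2/d}$ if and only if $\C\simeq\VecG{C_m}{\omega}\boxtimes\Hc_1\boxtimes\cdots\boxtimes\Hc_r$, where
\begin{enumerate}
\item $\omega$ generates $H^3(C_m,\CC^\times)$,
\item $\Hc_i$ is a Haagerup--Izumi category of order $n_i$ and exponent $n_i^2(n_i^2+4)$, and
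\item the numbers $m$ and $n_i(n_i^2+4)$, $1\leq i\leq r$, are pairwise coprime.
\end{enumerate}
In this case the associator of the pointed part of $\Hc_i$ generates $H^3(C_{n_i},\CC^\times)$.
\end{theorem}

Such products are extremal by Examples \ref{ex:vec} and \ref{ex:HI}. We now prove the converse, keeping the assumption that $\C$ is extremal. We write $\zeta^{(p)}$, $k_p$, $g_p$, $P_p$ for the data attached to $p$.

\subsection{The global dimension}

The equation $\theta_p=(\zeta^{(p)})^{x^2}$ determines $x$ up to sign in $Q_p:=\ZZ/p^{\lceil k_p/2\rceil}$. Choosing the signs independently and uniformly gives a probability measure on $\prod_{p\mid N}Q_p$. By Propositions \ref{prop:bound}(c) and \ref{prop:local}, it satisfies the hypotheses of Lemma \ref{lem:measure}. So it equals $h_\fA$ for an affine space $\fA$.

Together with Proposition \ref{prop:local}(d), this determines the distribution of $\theta$. One chooses $I\in\fA$ uniformly. For $p\notin I$ one has $\theta_p=1$. For $p\in I$ one has $\theta_p=(\zeta^{(p)})^{x^2}$, with $x$ uniform modulo $p^{k_p}$, independently for different $p$. A cyclic prime lies in all members of $\fA$, and a dihedral prime lies in half of them.

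A \emph{face} of $\fA$ is a nonempty set of the form $\fA_J:=\{I\in\fA:I\supset J\}$. Put $g_I:=\prod_{p\in I}g_p$. For a face $\fF$, let $\gamma(\fF)$ be the average of $g_I^{-1}$ over $I\in\fF$. Define
\[
x_J:=\Big(\prod_{p\in J}g_pP_ps_p\Big)\one .
\]
Its coordinates are algebraic integers, since each $x_p$ is integral and the factors for primes other than $p$ are integral above $p$. For $q\notin J$ write $s_q=T_qM_qT_q$. The mean of $\theta_q$ for $q\in I$ is $g_q^{-1}$. So the distribution above gives, whenever $\fA_J$ is nonempty,
\begin{equation}\label{eq:xJ}
\|x_J\|^2=2^{|J|}\frac{|\fA_J|}{|\fA|},\qquad\ip{s\one}{x_J}=\|x_J\|^2\,\gamma(\fA_J).
\end{equation}
In particular $\gamma(\fA)=1/D$.

\begin{lemma}\label{lem:face}
Let $\fF$ be a face and $I^\ast$ the union of its members. Then $g_{I^\ast}\gamma(\fF)$ is an algebraic unit.
\end{lemma}

\begin{proof}
Dropping redundant conditions, write $\fF=\fA_J$ with $|\fF|=2^{-|J|}|\fA|$. Then $x_J$ is a vector of cyclotomic integers of norm $1$, so it is a root of unity times a simple object $X$. Up to a root of unity, $\gamma(\fF)=\dim(X)/D$. Thus $\gamma(\fF)^{-1}$ is an algebraic integer dividing $D$. This settles the primes not dividing $N$. It also settles the primes $p\mid N$ outside $I^\ast$, where $\gamma(\fF)$ is visibly integral.

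Let $p\in I^\ast$. The vector $g_pP_ps_px_J$ is integral. If $p\notin J$, its squared norm is $1$ or $2$ by \eqref{eq:xJ}. If $p\in J$, it is a unit multiple of $x_J$. So $s_pX$ has a coordinate of valuation $-k_p/2$. By Lemma \ref{lem:away}, $sX$ has a coordinate of valuation at most $-k_p/2$. The ratios $s_{Y,X}/s_{\one,X}$ are integral, so $v(\gamma(\fF))\leq-k_p/2$. Since $D\gamma(\fF)$ is integral, equality holds.
\end{proof}

\begin{proposition}\label{prop:dimension}
There are positive integers $m,n_1,\dots,n_r$ satisfying Theorem \ref{thm:main}(c), and roots $\delta_i$ of $\delta_i^2=1+n_i\delta_i$, such that
\[
N=m^2\prod_in_i^2(n_i^2+4),\qquad D=m\prod_in_i(1+\delta_i^2),\qquad K=\QQ(\delta_1,\dots,\delta_r).
\]
The cyclic primes are those dividing $m$, and for them $\dim(x_p)=2$. If $p\mid n_i$, then $\dim(x_p)=1+\delta_i^2$. If $p\mid n_i^2+4$, then $\dim(x_p)\in\QQ(\delta_i)$ and $b_p\in\Omega$.
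\end{proposition}

\begin{proof}
\emph{Step 1: edges.} Let $\{I,I'\}$ be a face with two members. Put $h:=g_{I\setminus I'}$ and $h':=g_{I'\setminus I}$. By Lemma \ref{lem:face}, $(h+h')/2$ is a unit. If $h$ and $h'$ were both rational, they would be distinct positive odd integers, which is impossible. So a Galois automorphism changes the sign of exactly one of them. Hence $h^2-h'^2=\pm4$, that is,
\begin{equation}\label{eq:edge}
g_I^2-g_{I'}^2=\pm4\,g_{I\cap I'}^2 .
\end{equation}

\emph{Step 2: independence.} For dihedral $p$, membership of $p$ is a nonconstant affine function on $\fA$. Group these primes into classes according to the linear part of this function. The linear parts span the dual of the direction space of $\fA$. We claim that those of distinct classes are independent.

If not, take a minimal dependent set. Extend all but one of its elements to a basis consisting of linear parts. Impose membership of one prime from each class in this basis, except for two classes of the dependent set. This gives a face $\{I_1,I_2,I_3,I_4\}$ on which all three nonzero linear parts occur.

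Join $i$ and $j$ when some prime lies in $I_i$ and $I_j$ but not in the other two members. Then $\{I_i,I_j\}$ is a face. Each of the three pairings of $\{1,2,3,4\}$ contains a joined pair. So the graph contains a triangle or is a star with three edges. Adding \eqref{eq:edge} around a triangle would express $0$ as a sum of three odd integers. In a star with center $1$, let $u_j$ be the product of the $g_p^2$ over the primes joining $1$ and $j$. Then \eqref{eq:edge} for $\{I_1,I_2\}$ reads $u_3u_4=1\pm4$, whereas $|u_3u_4|\geq35$. This proves the claim.

\emph{Step 3.} Thus $\fA$ is a product of two-point sets, one for each class. The two points split the class into two parts; let $h_i$ and $h_i'$ be the products of the $g_p$ over these parts. Let $m$ be the product of the $g_p$ over the cyclic primes, a positive integer by Proposition \ref{prop:local}(b). Then
\[
\frac1D=\frac1m\prod_{i=1}^r\frac12\Big(\frac1{h_i}+\frac1{h_i'}\Big).
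\]
Each class varies alone along some face with two members. By Step 1, $h_i^2-h_i'^2=\pm4$ and, say, $h_i'$ is irrational.

Now use that $D$ is totally positive. If $h_i$ were irrational too, a Galois automorphism would change the sign of $D$. So $n_i:=h_i$ is a positive integer. Changing the sign of $h_i'$ multiplies $1/D$ by $(h_i'-n_i)/(h_i'+n_i)$, which must be positive. Hence $h_i'^2=n_i^2+4$. With $\delta_i:=(n_i-h_i')/2$ we get the formulas for $N$ and $D$. The values of $\dim(x_p)$ follow from \eqref{eq:xJ}.

\emph{Step 4.} Let $p<q$ lie in the same class, and write $a_y$, $a'_{y'}$ for their signed objects in Proposition \ref{prop:local}(c). By the distribution of $\theta$, the product $\ip{b_p+a_y}{b_q+a'_{y'}}$ is a constant $\kappa$. It is $1$ if $p$ and $q$ lie in the same part, and $-1$ otherwise. There are at least three $a'_{y'}$, so they are all orthogonal to $b_p+a_y$. There are at least two $a_y$, so $b_q=\kappa b_p$.

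Some prime dividing $n_i^2+4$ has odd $k_p$. Hence $b_p\in\Omega$ for all primes dividing $n_i^2+4$. By Proposition \ref{prop:local}(b) and (c), $\Gal(K/\QQ)$ is generated by one involution for each class. So $[K:\QQ]\leq2^r$. On the other hand, $K$ contains $\QQ(D)=\QQ(\delta_1,\dots,\delta_r)$, which has degree $2^r$.
\end{proof}

\subsection{Factorization}

Put $D_0:=m$ and $D_i:=n_i(1+\delta_i^2)$ for $i\geq1$.

\begin{proposition}\label{prop:factor}
We have $\C\simeq\C_0\boxtimes\cdots\boxtimes\C_r$, where $\C_i$ is extremal of dimension $D_i$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:local}(a) and Lemma \ref{lem:different},
\begin{equation}\label{eq:sub}
v(\dim\mathcal{E})>k_p-1
\end{equation}
for every fusion subcategory $\mathcal{E}\subset\Zc$ containing the constituents of $x_p$.

For $\sigma\in\Gal(K/\QQ)$, the object $\hs(\one)$ centralizes a simple object $X$ exactly when $\sigma$ fixes $\dim(X)$. Let $U_i\in\Omega$ correspond to the automorphism moving only $\delta_i$, and let $\Zc_i$ be the subcategory it generates. Since $\dim(U_i)=\delta_i^2$, the categories $\Zc_1,\dots,\Zc_r$ centralize each other. Let $\D$ be the subcategory they generate. Its centralizer $\Zc_0$ is spanned by the simple objects of rational dimension. In particular $\Omega\subset\D$.

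If $p$ is cyclic, the constituents of $x_p$ have dimension $\pm1$ and so lie in $\Zc_0$. If $p$ is dihedral, write $x_p=\pm X$. Duality is $\rho(-1)$, which is central and fixes $\one$. So $X$ is self-dual.

Since $N$ is odd, $\ft^{\pm2}\fs$ is the product of a lower unipotent, a diagonal and an upper unipotent matrix. Hence
\begin{equation}\label{eq:half}
T^{\pm2}s\one=\theta^{a_\pm}U
\end{equation}
for some integers $a_\pm$, where $U:=\hs_{1/2}(\one)$. The indicator formula \cite[Theorem 7.5]{NS1} now reads $\nu_2(X)=\ip{X\cdot T^{-2}s\one}{T^{-2}s\one}=\ip{XU}{U}$. As $\nu_2(X)\neq0$, we get $X\in\D$.

The dimension of $\Zc_0$ is a rational integer, and $\dim(\Zc_0)\dim(\D)=D^2$. So \eqref{eq:sub} gives $\dim(\Zc_0)=m^2$, which is prime to $\dim(\D)$. Hence $\Zc_0\cap\D$ is trivial and $\D$ is modular. The $\Zc_i$ centralize each other and generate $\D$, so each is modular, and $\Zc\simeq\Zc_0\boxtimes\cdots\boxtimes\Zc_r$.

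For $i\geq1$ the dimensions in $\Zc_i$ lie in $\QQ(\delta_i)$. The numbers $\dim(\Zc_i)/D_i^2$ have product $1$, so they are rational. If $p\mid n_i(n_i^2+4)$, then the constituent of $x_p$ centralizes all $\Zc_j$ with $j\neq i$, so it lies in $\Zc_i$. By \eqref{eq:sub}, these rational numbers are positive integers. Hence $\dim(\Zc_i)=D_i^2$.

A Lagrangian algebra in a product of two nondegenerate categories is determined by a connected \'etale algebra in each factor and a braid-reversing equivalence of their categories of local modules \cite[Section 3]{DNO}. When the factors have coprime dimensions, both categories of local modules are trivial. Hence $L$ is a product of Lagrangian algebras $L_i\in\Zc_i$. As $\C$ is the category of $L$-modules, it is the product of the categories $\C_i$ of $L_i$-modules, and $\C_i$ has center $\Zc_i$. The exponents of the $\C_i$ are coprime with product $N$, so each $\C_i$ is extremal.
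\end{proof}

\subsection{The factors}\label{sec:factors}

\begin{lemma}\label{lem:rank}
We have $\rank(\C)\geq2^rm\prod_in_i$.
\end{lemma}

\begin{proof}
Let $E$ be the average of $\rho(\gamma)$ over the $\gamma\in\Gamma$ whose lower left entry is a unit. It is a product of averages $E_p$. Each $E_p$ is invariant on both sides under the matrices that are upper triangular modulo $p$. So $E_p$ kills all irreducible representations of $\Gamma_p$ except the trivial one and the Steinberg representation of $\SL(2,\ZZ/p)$. In the latter, every $p$th root of unity is an eigenvalue of $\ft$. So it does not occur, by Proposition \ref{prop:bound}(b). Hence $E$ is the projection onto the $\Gamma$-invariants.

Each $\gamma$ in the average satisfies $\rho(\gamma)=T^asG_lT^b$ for some $a,b,l$. So $\|E\one\|^2=\ip{E\one}{\one}$ is the mean of the conjugates of $1/D$, which is $(2^rm\prod n_i)^{-1}$. Finally $1=\ip{L}{E\one}\leq\|L\|\,\|E\one\|$, and $\|L\|^2=\rank(\C)$.
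\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:factor} we may assume that $r=0$, or that $r=m=1$.

\emph{Case $r=0$.} Here $D=m\leq\rank(\C)$. The formal codegree $\FPdim(\C)=\sum_V\FPdim(V)^2$ divides $m$, so the geometric mean of its conjugates is at most $m$. The summands are totally positive algebraic integers. Geometric means are superadditive, so the same mean is at least $\rank(\C)$. Equality forces the conjugates of each summand to be equal and to have product $1$. So $\C$ is pointed, and Example \ref{ex:vec} applies.

\emph{Case $r=m=1$.} Here $D=n(1+\delta^2)$ and $\Omega=\{\one,U\}$. Let $\sigma$ generate $\Gal(K/\QQ)$. The numbers $1,\delta$ are orthonormal for the form $\Tr_{K/\QQ}(xy/(1+\delta^2))$. For simple $V\in\C$ write $\dim(V)=\alpha_V+\beta_V\delta$ with rational $\alpha_V,\beta_V$. Let $e:=D^{-1}\sum_V\dim(V)V$ be the central idempotent of the dimension character. Then
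\begin{equation}\label{eq:idem}
\sum_V\alpha_VV=n\big(e+\sigma(e)\big),\qquad\sum_V\beta_VV=n\big(\delta e+\sigma(\delta e)\big).
\end{equation}

We claim that $\alpha_V\in\ZZ$. The norm of $1+\delta^2$ is $n^2+4$, so only primes $p\mid n^2+4$ need attention. For these, $b_p=U$ by Proposition \ref{prop:dimension}. As $\ip{c_y}{L}=2$, we get $\ip{a_y}{L}=0$. By Lemma \ref{lem:block}(a) and Proposition \ref{prop:local}(c), the summands of $L$ in a principal $\fp$-block are exactly $\one$ and $U$. So $F$ sends the idempotent of this block to $e+\sigma(e)$, which is therefore $\fp$-integral. This proves the claim. Since $\delta$ is a unit, $\beta_V\in\ZZ$ as well.

Now $\sum_V(\alpha_V^2+\beta_V^2)=\Tr_{K/\QQ}(n)=2n$, while $\rank(\C)\geq2n$ by Lemma \ref{lem:rank}. So every simple object has dimension $\pm1$ or $\pm\delta$. The value of $D$ shows that there are $n$ of each kind.

Since $n^2+4\equiv5\pmod8$, we have $\hs_{1/2}(\one)=U$. By \cite[Theorem 4.1]{NS1}, \eqref{eq:half} and $F(\theta)=\one$,
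\[
\sum_V\nu_2(V)V=F(T^2s\one)=F(U).
\]
So all $\nu_2(V)$ are $0$ or $1$. As $\dim(U)=1+n\delta$, the $n$ objects of dimension $\pm\delta$ are self-dual and have dimension $\delta$. The second element in \eqref{eq:idem} is thus a nonzero object, on which $\FPdim$ cannot vanish. So $\FPdim$ is $\dim$ or $\sigma\circ\dim$. Hence the other $n$ simple objects are invertible, of dimension $1$, and form a group $G$.

Let $\varrho$ be a simple object of dimension $\delta$. Then $\varrho\otimes\varrho$ has dimension $1+n\delta$, so it has exactly one invertible summand. Thus $G$ acts freely, hence transitively, on the noninvertible simple objects. Each $g\varrho$ is self-dual, so $g\otimes\varrho\cong\varrho\otimes g^{-1}$, and $G$ is abelian. Conjugation by $h\in G$ fixes $\varrho\otimes\varrho$ and sends $g\varrho$ to $h^2g\varrho$. Since $n$ is odd, all $g\varrho$ have the same multiplicity in $\varrho\otimes\varrho$, namely $1$.

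Finally let $p\mid n$ and $x_p=\pm X$. As $\dim(x_p)=2+n\delta$, the object $F(X)$ has an invertible summand. The half-braiding of $X$ restricts to the sum of its invertible summands. This gives a nonzero object of the center of $\C_{\mathrm{pt}}$ with twist $\theta_X$. So $p^{k_p}$ divides $\FSexp(\C_{\mathrm{pt}})$ for all $p\mid n$, and hence so does $n^2$. By Example \ref{ex:vec}, $G$ is cyclic and the associator is a generator.
\end{proof}

\subsection{Further consequences}

\begin{corollary}\label{cor:recognition}
Let $n$ be prime to $6$ and $\delta^2=1+n\delta$. Let $\C$ be a spherical fusion category of dimension $n(1+\delta^2)$. If $\FSexp(\C)=n^2(n^2+4)$, then $\C$ is a Haagerup--Izumi category of order $n$ whose pointed part has a generating associator. The converse holds when $n^2+4$ is square-free.
\end{corollary}

\begin{proof}
If $\C$ has this exponent, it is extremal. Its dimension is quadratic, so $r=1$. Comparing the ratio of the two conjugates of $D$ gives $\delta_1^2=\delta^2$. So $n_1=n$ and $m=1$.

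For the converse, $n^2$ divides $\FSexp(\C)$ by Example \ref{ex:vec}. So does the square-free number $n^2+4$, by \cite[Theorem 3.9]{BNRW}. The exponent is prime to $6$, so it divides $n^2(n^2+4)$ by Proposition \ref{prop:bound}.
\end{proof}

\begin{corollary}
Let $\C$ be a spherical fusion category with $\FSexp(\C)=\Ndim(\C)^{2/d}$ prime to $6$. Then $\C$ is Galois conjugate to a pseudounitary category, and $d$ is a power of $2$. If $\dim(\C)\in\ZZ$, then $\C$ is pointed. If $\C$ has no nontrivial invertible object, then it is trivial or Fibonacci.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main}, the fields $\QQ(\delta_i)$ are linearly disjoint and $d=2^r$. So some Galois conjugate has all $\delta_i>0$. The group of invertible objects has order $m\prod n_i$, and by coprimality at most one $n_i$ equals $1$.
\end{proof}

\end{document}
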